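# Circular edge-colourings: the 7/2 conjecture is true, and the gap conjecture fails for multigraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every connected bridgeless cubic graph other than the Petersen graph has circular chromatic index at most $7/2$. This is the strong form of the conjecture of Král', Máčajová, Mazák and Sereni. More generally, we determine all subcubic graphs whose circular chromatic index exceeds $7/2$. We also prove that every rational number $r\ge 63$ is the circular chromatic index of a multigraph. This disproves, for multigraphs, the conjecture that there is a gap below every integer.

## 1. Introduction

Graphs are finite and loopless. As in [1], **parallel edges are allowed**. A graph is *subcubic* if its maximum degree is at most 3.

A *circular $r$-edge-colouring* assigns points of $\mathbb R/r\mathbb Z$ to the edges so that adjacent edges receive points at distance at least 1. The least such $r$ is the *circular chromatic index* $\chi'_c(G)$. We use two standard facts (see [11]).

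- $\chi'_c(G)\le p/q$ if and only if $G$ has a *$(p,q)$-edge-colouring*, that is, a colouring by $\mathbb Z_p$ in which adjacent edges have cyclic distance at least $q$.
- $\chi'_c(G)$ is a fraction with numerator at most $|E(G)|$.

Let $P$ be the Petersen graph. Let $H_1$ and $H_2$ be obtained by subdividing one edge of the triple edge and of $K_4$, respectively.

### Previous results

The following are the best results I know. I had no access to the literature beyond [5], so the other attributions are from memory.

- Afshani et al. [1] proved that a subcubic graph has $\chi'_c=4$ if it contains $H_1$ or $H_2$, and has $\chi'_c\le 11/3$ otherwise. Also $\chi'_c(P)=11/3$. Thus no circular chromatic index lies in $(11/3,4)$. Their *gap conjecture* asserts that for each integer $k\ge4$, some interval $(k-\varepsilon_k,k)$ contains no circular chromatic index.
- Kaiser, Král' and Škrekovski [4] proved $\chi'_c\le7/2$ for bridgeless cubic graphs of girth at least 14.
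- Král', Máčajová, Mazák and Sereni [5] proved $\chi'_c\le7/2$ for cubic graphs having a 2-factor without 3- and 5-cycles, and for subcubic graphs of odd girth at least 7. They conjectured that every bridgeless cubic graph other than $P$ has $\chi'_c<11/3$, "maybe, at most $7/2$".
- Zhu [11] asked which numbers are circular chromatic indices. All rationals in $(3,10/3)$ are [8]. So are those in $[k,k+1/4]$ for odd $k\ge5$ and in $[k,k+1/6]$ for even $k\ge4$ [6, 7].

### New results

**Theorem 1.** *A subcubic graph has circular chromatic index at most $7/2$ if and only if it contains none of $H_1,H_2,P$ as a subgraph.*

The "only if" direction is in [1]. A cubic graph containing $H_1$ or $H_2$ has a bridge, and a vertex of degree at least 4 forces $\chi'_c\ge4$. This gives the following.

**Corollary.** *Every connected bridgeless cubic graph other than $P$ has $\chi'_c\le7/2$. Moreover, $P$ is the only connected graph with $7/2<\chi'_c<4$.*

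The bound $7/2$ is attained by infinitely many 3-connected cubic graphs (Section 5). For large degree, in contrast, there are no gaps at all.

**Theorem 2.** *Every rational $r\ge63$ is the circular chromatic index of a graph of maximum degree $\lfloor r\rfloor$. In particular, the gap conjecture is false for every $k\ge64$.*

Theorem 2 uses parallel edges, so it does not settle the gap conjecture restricted to simple graphs. The constant 63 is not optimised.

**Sources of ideas.** The colouring of odd cycles by "windows" comes from [5]. In place of a 2-factor, we start from a largest partial 3-edge-colouring. Lemma 3.2 on such colourings is known from work of Steffen [10] and of Fouquet and Vanherpe [2], and we reprove it. Accumulating small colour changes along chains of blocks, as in Section 6, is a theme of [6–9].

## 2. Preliminaries for Theorem 1

Call a graph *good* if it has a $(7,2)$-edge-colouring. Two elements of $\mathbb Z_7$ are *compatible* if their cyclic distance is at least 2.

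**Lemma 2.1.** *Suppose $G$ is properly edge-coloured with $A,B,C,D$. Suppose there is no sequence of edges coloured $D,B,A,C,D$ in which consecutive edges are adjacent, where the first and last edge may coincide. Then $G$ is good.*

*Proof.* Recolour the edges as follows.

- Each $D$-edge gets 4.
- A $B$-edge gets 2 if it is adjacent to a $D$-edge, and 3 otherwise.
- A $C$-edge gets 6 if it is adjacent to a $D$-edge, and 5 otherwise.
- An $A$-edge gets 0 if it is adjacent to an edge that got 2, and 1 otherwise.

The only incompatible pair that could occur on adjacent edges is $\{0,6\}$, and the hypothesis excludes it. ∎

A *window* of a cycle of length at least 5 consists of four consecutive vertices $u_1u_2u_3u_4$. Its *halves* are $\{u_1,u_2\}$ and $\{u_3,u_4\}$. To *mark* a window is to declare one half *low* and the other *high*. We will use the following observation.

**(2.1)** If $S$ is an independent set of an odd cycle of length at least 5, then some window contains at most one vertex of $S$.

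Indeed, two consecutive vertices lie outside $S$, and at most one of the next two lies in $S$.

## 3. Cubic graphs of girth at least five

**Theorem 3.1.** *Every connected cubic graph $G\neq P$ of girth at least 5 is good.*

Bridges are allowed here. Fix such a graph $G$ throughout this section.

### 3.1 Holes and rings

A *colouring* now means a proper colouring of some of the edges with $A,B,C$. Uncoloured edges are *holes*. A vertex *misses* a colour if no incident edge has it.

If $u$ misses exactly one of $\beta,\gamma$, the *$\beta\gamma$-path from $u$* is the maximal path from $u$ in these two colours. *Switching* it exchanges its two colours. This preserves the holes and changes the missing colours only at the two ends of the path.

A colouring is *optimal* if it has as few holes as possible.

**Lemma 3.2.** *Every optimal colouring has the following properties.*

*(a) The holes form a matching. The two ends of a hole miss distinct colours $\beta,\gamma$ and are the ends of a $\beta\gamma$-path.*

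*This path and the hole form an odd cycle, called a **ring**. The third colour $\alpha$ is the **type** of the hole and of its ring.*

*(b) An edge that meets a ring of type $\alpha$ but does not belong to it has colour $\alpha$.*

*(c) The rings of distinct holes are vertex-disjoint.*

*Proof.* (a) Let $uu'$ be a hole. No colour is missing at both ends. If $u$ misses $\beta$ and $u'$ misses $\gamma$, then the $\beta\gamma$-path from $u$ ends at $u'$. Otherwise we could switch it and colour $uu'$ with $\gamma$. The path has even length.

If $uu''$ were another hole, then $u$ would miss two colours, and both $u'$ and $u''$ would miss the third colour $\gamma$. The same path would then end at both, which is impossible.

(b) No such edge has colour $\beta$ or $\gamma$. We can therefore make any edge of the ring the hole and colour the rest of the ring alternately with $\beta,\gamma$, in either order. Call these colourings of the ring its *states*. Each gives an optimal colouring, so by (a) no other hole meets the ring. This proves (b).

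(c) Suppose the ring of a hole $h'$ meets the ring $Z$ of another hole, and let $Z$ have type $\alpha$. By (b), $h'$ does not meet $Z$. Follow the two-coloured path of the ring of $h'$ from one end to its first vertex $x$ on $Z$. It arrives by an $\alpha$-edge. Let $\beta$ be its other colour, and choose a state of $Z$ in which $x$ misses $\beta$. The path now ends at $x$, contradicting (a) for $h'$. ∎

Thus the states of the rings can be chosen independently, without changing the rings or their types.

Call an optimal colouring *extremal* if it has as many holes of type $A$ as possible. This notion is symmetric in $B$ and $C$.

**Lemma 3.3.** *In every extremal colouring, the following hold for $\beta\in\{B,C\}$.*

*(a) No edge joins a ring of type $\beta$ to another ring.*

*(b) No path $uxyv$ coloured $\beta,A,\beta$ has its ends on distinct rings of type $\beta$.*

*Proof.* (a) By Lemma 3.2, such an edge $uv$ has colour $\beta$, and both rings have type $\beta$. Choose states in which $u$ and $v$ miss $A$, and recolour $uv$ with $A$. Two more holes now have type $A$, a contradiction.

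(b) If $x$ lies on a ring, then by (a) it is the ring of $u$. The $A$-edge $xy$ belongs to this ring, so $yv$ contradicts (a). Hence $x$, and likewise $y$, lies on no ring. Choose states in which $u$ and $v$ miss $A$, and switch $uxyv$. Again two more holes have type $A$. ∎

### 3.2 Links and conflicts

Fix an extremal colouring. For a vertex $v$ of a ring $Z$, let $vv^*$ be the edge at $v$ that does not belong to $Z$. We define an $A$-edge $a(v)$, the *label* of $v$.

- If $Z$ has type $A$, put $a(v)=vv^*$.
- If $Z$ has type $B$ or $C$ and $v^*\notin Z$, then $v^*$ lies on no ring by Lemma 3.3(a). Let $a(v)$ be the $A$-edge at $v^*$.
- In the remaining case $v$ has no label.

Labels are not edges of rings, and they do not depend on the states. When we switch paths inside a proof, $v^*$ and $a(v)$ keep their original meanings.

Vertices $u,v$ of **distinct** rings are *linked* if $a(u)=a(v)$. The possibilities are as follows.

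| Types of the two rings | Form of the link |
|---|---|
| $A,A$ | $u^*=v$ |
| $A,B$ or $A,C$ | $u^*=v^*$, a vertex on no ring |
| $B,C$ | $u^*=v^*$, or $u^*v^*$ is an $A$-edge |
| $B,B$ or $C,C$ | impossible, by Lemma 3.3(b) |

Each state marks some vertices of its ring.

- **Type $A$.** The window whose edges are "$B$, hole, $C$" is marked. The ends of the $B$-edge are low and the ends of the $C$-edge are high. Every marked window arises from a state.
- **Type $B$.** The two ends of the hole are low.
- **Type $C$.** The two ends of the hole are high.

A *conflict* is a low vertex linked to a high vertex.

**Lemma 3.4.** *If the states can be chosen without conflicts, then $G$ is good.*

*Proof.* Colour the holes with $D$. Suppose $h,b,e,c,h'$ is a sequence forbidden by Lemma 2.1.

If $h=h'$, then four edges of $G$ form a 4-cycle in the line graph. By the girth assumption they form a tree in $G$, so they share a vertex. This is impossible in a cubic graph. Hence $h$ and $h'$ have distinct rings $Z$ and $Z'$.

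We claim that either $e\in E(Z)$ or $e$ is the label of a low vertex of $Z$.

- If $Z$ has type $A$, then $b\in E(Z)$ and $e$ is the label of an end of $b$.
- If $Z$ has type $C$, then both $b$ and $e$ belong to $Z$.
- If $Z$ has type $B$, then $b=vv^*$ for an end $v$ of $h$. Either $e$ meets $Z$ and so belongs to it, or $e=a(v)$.

Symmetrically, either $e\in E(Z')$ or $e$ is the label of a high vertex of $Z'$. Rings are disjoint and labels are not ring edges, so we have found a conflict. ∎

The next two lemmas are the key to avoiding conflicts.

**Lemma 3.5.** *Let $u_0u_1$ be an edge of a ring of type $A$. Suppose $u_i$ is linked to a vertex $v_i$ of a ring $Z_i$, for $i=0,1$. Then $Z_0=Z_1$, and $v_0,v_1$ are distinct and non-consecutive on this ring.*

*Proof.* We have $v_0\ne v_1$ because $a(u_0)\ne a(u_1)$. Suppose that $Z_0\ne Z_1$, or that $v_0v_1$ is a ring edge. By symmetry, we may assume that either both $Z_0,Z_1$ have type $A$, or $Z_0$ has type $B$.

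Make $u_0u_1$ a hole, with $u_0$ missing $B$ and $u_1$ missing $C$. By our supposition we can also make both $v_0$ and $v_1$ ends of holes. Do this so that $v_0$ misses $B$ if $Z_0$ has type $A$, and misses $A$ if $Z_0$ has type $B$.

The $AB$-path from $u_0$ is $u_0v_0$ or $u_0u_0^*v_0$, respectively. Switch it. The hole $u_0u_1$ now has type $B$, so its new ring $Y$ contains the $A$-edge $u_1u_1^*$. The vertex $v_1$ lies on the ring of a different hole.

If $Z_1$ had type $A$, then $u_1^*=v_1$, contradicting Lemma 3.2(c). Otherwise $Z_0$ had type $B$. Its hole now has type $A$, so the new colouring is extremal. The edge $u_1^*v_1$ joins $Y$ to another ring, contradicting Lemma 3.3(a). ∎

**Lemma 3.6.** *Let $v_0,v_1$ be equal or consecutive vertices of a ring of type $B$. Suppose $v_i$ is linked to a vertex $w_i$ of a ring $Z_i$ of type $C$, for $i=0,1$. Then $Z_0=Z_1$. The same holds with $B$ and $C$ exchanged.*

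*Proof.* Suppose $Z_0\ne Z_1$. Then $v_0\neq v_1$, since otherwise $w_0$ and $w_1$ would be linked.

Make $v_0v_1$ a hole, with $v_0$ missing $C$ and $v_1$ missing $A$. Choose states in which $w_0$ and $w_1$ both miss $B$. The $BC$-path from $v_0$ can contain $w_0$ or $w_1$ only as its last vertex, so it avoids some $w_i$.

Switch this path. The vertices missing $A$ are unchanged, so the colouring remains extremal. The hole at $w_i$ still has type $C$, and $w_iw_i^*$ still has colour $C$. The hole $v_0v_1$ now also has type $C$. Let $Y$ be its new ring.

The edge $v_iv_i^*$ now has colour $B$ or $C$.

- If it has colour $B$, then $Y$ contains it and the $A$-edge $a(v_i)=a(w_i)$. So $w_i^*\in Y$, and $w_i^*w_i$ contradicts Lemma 3.3(a).
- If it has colour $C$, then $v_i^*\ne w_i^*$. The path $v_iv_i^*w_i^*w_i$ is coloured $C,A,C$, contradicting Lemma 3.3(b). ∎

### 3.3 Choosing the states of types B and C

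**Lemma 3.7.** *The rings of types $B$ and $C$ have states with no conflicts among them.*

*Proof.* In this proof we ignore the rings of type $A$. Let $\Gamma$ be the simple graph whose vertices are the remaining rings, two being adjacent if they contain linked vertices. We treat each nontrivial component of $\Gamma$ separately.

A label has two ends, so it occurs at most twice on a given ring. Also, a cycle of length at least 5 has an edge avoiding any two given vertices, and a cycle of length at least 7 has an edge avoiding any three.

**Components with at least three rings.** Call a ring *inner* if it has degree at least 2 in $\Gamma$. Any $k$ inner rings are incident with at least $k$ edges of $\Gamma$. By Hall's theorem, each inner ring $Z$ can choose a neighbour $g(Z)$ so that no two rings choose each other.

By Lemma 3.6, some but not all vertices of $Z$ are linked to $g(Z)$. Take as the hole an edge with exactly one end linked to $g(Z)$. By the same lemma, this end is linked to no other ring, and the other end has no links. Hence no two inner rings conflict.

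Every other ring of the component has a unique neighbour, which is inner. At most two of its vertices are linked to marked vertices of that neighbour. Choose its hole to avoid them.

**Components with two rings.** Let these be $Z$ of type $B$ and $Z'$ of type $C$, and suppose every choice of holes gives a conflict. Then:

> (†) The two ends of any edge of either ring are together linked to at least three vertices of the other ring, and to at least four if the other ring has length at least 7.

So every vertex is linked to the other ring, and consecutive vertices have different labels. Both rings carry the same set $L$ of labels.

Since $Z'$ is odd, some label occurs exactly once on it. Applying (†) to an edge of $Z$ with this label at one end gives $|Z'|=5$. Similarly $|Z|=5$. If at most one label were repeated on $Z'$, an edge of $Z$ avoiding that label would violate (†). Hence $|L|=3$, and the labels around $Z$ have the form $e_1,e_2,e_1,e_2,e_3$.

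The five distinct vertices $v^*$ with $v\in Z$ lie among the six ends of the edges of $L$. So do the five distinct vertices $w^*$ with $w\in Z'$. Thus at least four vertices $v\in Z$ satisfy $v^*=w^*$ for some $w\in Z'$. Also, for three vertices $v\in Z$, the vertex $v$ and its two neighbours on $Z$ carry all three labels. Choose $v$ with both properties, and the corresponding $w$.

Let $w_1$ be a neighbour of $w$ on $Z'$. Since $a(w_1)\ne a(v)$, some neighbour $v_1$ of $v$ on $Z$ has $a(v_1)=a(w_1)$. Make $vv_1$ and $ww_1$ holes, with $v$ missing $C$ and $w$ missing $B$. Switch the $BC$-path $vv^*w$.

The hole $vv_1$ now has type $C$, so its ring contains $v_1v_1^*$ and $a(v_1)$. The hole $ww_1$ now has type $B$, so its ring contains $w_1w_1^*$ and $a(w_1)$. These rings meet, contradicting Lemma 3.2(c). ∎

### 3.4 Choosing the states of type A

Fix the states given by Lemma 3.7. A vertex $u$ on a ring of type $A$ is of exactly one of three kinds.

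- It is *tied to $Z'$* if $u^*$ lies on another ring $Z'$, necessarily of type $A$.
- It is *forced* if it is linked to a marked vertex of a ring of type $B$ or $C$.
- Otherwise it is *free*.

All marked vertices linked to a given forced vertex have the same mark, since otherwise they would conflict with each other. The two marked vertices of a ring of type $B$ or $C$ are consecutive. Lemma 3.5 therefore gives:

**(3.1)** If two consecutive vertices of a ring of type $A$ are both non-free, then both are tied to the same ring.

For each ring $Z$ of type $A$ we now choose a window and, in some cases, a ring $f(Z)$.

Call $Z$ *loose* if no two consecutive vertices are non-free. In this case use (2.1) to choose a window with at most one non-free vertex. If that vertex is forced, mark the window to agree with the marked vertices linked to it. If it is tied to $Z'$, put $f(Z)=Z'$.

If $Z$ is not loose, let $f(Z)$ be a ring to which two consecutive vertices of $Z$ are tied. Call a window *admissible* if each of its vertices is free or tied to $f(Z)$. By (3.1), every window whose two middle vertices are tied to $f(Z)$ is admissible. Choose any admissible window.

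However the remaining windows are marked, a conflict can occur only between rings $Z,Z'$ with $f(Z)=Z'$ and $f(Z')=Z$. Such pairs are disjoint and their windows contain no forced vertices, so we can treat each pair separately.

Call windows $W$ of $Z$ and $W'$ of $Z'$ *separated* if each of their four halves meets at most one edge between $W$ and $W'$. Separated windows can be marked so that every such edge has equal marks at its ends.

If $Z$ or $Z'$ is loose, the chosen windows are separated. So assume neither is loose. We may replace their windows by any admissible ones. Call either ring *full* if all its vertices are tied to the other.

**Case 1: one of the rings, say $Z'$, is not full.** Then $Z'$ has a window $W'=v_0v_1v_2v_3$ in which $v_1,v_2$ are tied to $Z$ and $v_0$ is not. By (3.1), $v_0$ is free and $W'$ is admissible.

Suppose two consecutive vertices $s,s'$ of $Z$ both have neighbours in $W'$. Since $G$ has no 4-cycle, these neighbours are $v_1$ and $v_3$. Let $W$ be the window with middle vertices $s,s'$. It is admissible, and it does not contain $v_2^*$, again because there is no 4-cycle. So $W$ and $W'$ are separated.

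We may therefore assume that no two consecutive vertices of $Z$ both have neighbours in $W'$. If $Z$ is full, any window of $Z$ omitting $v_2^*$ is admissible and separated from $W'$. If $Z$ is not full, construct a window $W$ in the same way as $W'$. By the preceding paragraph with the rings exchanged, we may assume that no two consecutive vertices of $Z'$ both have neighbours in $W$. Then $W$ and $W'$ are separated.

**Case 2: both rings are full.** They have the same length $n$ and together span $G$. The only cubic graph of girth at least 5 on ten vertices is $P$, so $n\ge7$.

Mark any window $W'$ of $Z'$. This prescribes marks on the four vertices of $S=\{v^*:v\in W'\}$. Since there is no 4-cycle, vertices of $S$ that are consecutive on $Z$ have different prescribed marks. We find a marked window of $Z$ respecting the prescriptions.

- If $S$ is independent in $Z$, use (2.1).
- If $S$ contains three consecutive vertices, choose a window among the other $n-3\ge4$ vertices. It contains at most one vertex of $S$.
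- Otherwise some window meets $S$ in exactly its two middle vertices, and these have different prescribed marks.

All states have now been chosen without conflicts. Lemma 3.4 proves Theorem 3.1. ∎

## 4. Short cycles and the proof of Theorem 1

Let $F$ be a 2-factor, with no 3-cycle, of a subcubic graph $G$. The following criterion is the colouring used in [5].

**Lemma 4.1.** *Mark one window on each odd cycle of $F$. If no edge outside $F$ joins a low vertex to a high vertex, then $G$ is good.*

*Proof.* Colour the edges outside $F$ with $A$, and the middle edge of each window with $D$. Colour the rest of $F$ alternately with $B,C$, so that the edge of each low half gets $B$. Apply Lemma 2.1. ∎

Call a window *clean* if no edge outside $F$ joins its two halves. Then $G$ is good in each of the following situations.

**(W1)** $F$ is a Hamiltonian cycle that is even or has a clean window.

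This covers every simple triangle-free Hamiltonian subcubic graph. Indeed, on an odd Hamiltonian cycle $z_0z_1\dots$, the pairs $z_0z_3$ and $z_3z_6$ cannot both be chords.

**(W2)** $F$ consists of a chordless 5-cycle $Z'$ and an odd cycle with a clean window, at most two of whose vertices have a neighbour on $Z'$.

Here we choose a window of $Z'$ containing at most one of these neighbours and mark it accordingly.

We also use the following elementary facts.

- Any two compatible colours in $\mathbb Z_7$ extend to three pairwise compatible colours: rotate $\{0,2,4\}$ or $\{0,3,5\}$.
- Any two colours have a common compatible colour, since each is compatible with four of the seven.
- Every edge of $H_1$ or $H_2$ lies on a Hamiltonian cycle.
- Every 2-factor of $P$ consists of two chordless 5-cycles. Each edge of $P$ lies in two perfect matchings with no other common edge. So for distinct edges $e,f$, some 2-factor contains $e$ but not $f$.

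*Proof of Theorem 1.* Put $\mathcal X=\{H_1,H_2,P\}$. Let $G$ be a subcubic graph with the fewest vertices that contains no member of $\mathcal X$ and is not good. Clearly $G$ is connected.

It is also bridgeless. Otherwise colour each side of a bridge, extend each colouring to the bridge, and rotate one colouring so that the two agree. Consequently:

**(4.1)** A subgraph in which all degrees are 3, except possibly one degree 2, is the whole of $G$.

**Step 1: $G$ is simple.** Suppose $u,v$ are joined by parallel edges. Graphs on two vertices are good, so there are further edges $uu'$ and $vv'$ leaving $\{u,v\}$. We have $u'\ne v'$ because $G$ does not contain $H_1$.

Let $G'=G-\{u,v\}+u'v'$. If $G'$ were good, with colour $c$ on the new edge, we could give $uu'$ and $vv'$ colour $c$ and the parallel edges colours $c+2,c+4$. So $G'$ contains some $X\in\mathcal X$, which must use the new edge. By (4.1), $G'=X$.

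Take a Hamiltonian cycle of $X$ through the new edge, or a 2-factor through it if $X=P$. Reroute it along $u'uvv'$. The window beginning $u,v,v'$ is clean, so (W1) or (W2) shows that $G$ is good, a contradiction.

**Step 2: $G$ has no triangle.** Otherwise contract a triangle to a vertex $z$, obtaining $G'$. A $(7,2)$-edge-colouring of $G'$ extends to $G$: complete the colours at $z$ to a compatible triple, one for each triangle vertex, and give each triangle edge the colour belonging to the opposite vertex. By minimality and (4.1), $G'\in\mathcal X$.

Given a cycle through $z$, write its expansion in $G$ as $\dots z^-zz^+\dots$. Here $z^-z^+$ is a chord, and $z$ keeps its third edge if it has one.

- If $G'=H_1$, then $G=H_2$ because $G$ is simple. This is excluded.
- If $G'=H_2$, write it as the cycle $tprsq$ with chords $ps$ and $rq$. By symmetry $z$ is $t$, $p$ or $r$. The windows $sqt^-t$, $qtp^-p$ and $tpr^-r$, respectively, are clean. Apply (W1).
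- If $G'=P$, write it as two cycles $u_0\dots u_4$ and $v_0\dots v_4$ with edges $u_iv_{2i}$, indices modulo 5, and take $z=u_0$. Mark $u_0^+,u_1,v_2,v_3$ low and $u_2,u_3,v_4,v_0$ high. Apply Lemma 4.1.

Each case is a contradiction.

**Step 3: $G$ has no 4-cycle.** Suppose $x_1x_2x_3x_4$ is one. Let $y_i$ be the third neighbour of $x_i$, if it exists. By Steps 1 and 2, $y_i$ lies in $G_0=G-\{x_1,x_2,x_3,x_4\}$, and $y_i\ne y_{i+1}$. Form $G'$ from $G_0$ by adding new edges $y_1y_2$ and $y_3y_4$, each only if both its ends exist.

Suppose $G'$ is good. We can then colour $G_0$ and the existing edges $x_iy_i$ so that $x_1y_1,x_2y_2$ have one colour $a$ and $x_3y_3,x_4y_4$ have one colour $b$. Give $x_2x_3$ and $x_4x_1$ a colour $c$ compatible with both $a$ and $b$. Colour $x_1x_2$ and $x_3x_4$ by completing $\{a,c\}$ and $\{b,c\}$ to compatible triples. Thus $G$ is good, a contradiction.

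So $G'$ contains some $X\in\mathcal X$ using at least one new edge.

*Suppose $X$ uses both new edges.* Then $G'=X$ by (4.1).

If $X\ne P$, take a Hamiltonian cycle through the new edge $y_1y_2$. If it also uses the new edge $y_3y_4$, replace these edges by $y_1x_1x_2y_2$ and $y_3x_3x_4y_4$. Otherwise replace $y_1y_2$ by $y_1x_1x_4x_3x_2y_2$. In both cases $G$ is Hamiltonian, and (W1) applies.

If $X=P$, take a 2-factor containing $y_1y_2$ but not $y_3y_4$, and replace $y_1y_2$ by $y_1x_1x_4x_3x_2y_2$. Since $P$ is simple, $y_2\ne y_4$ or $y_1\ne y_3$. By symmetry assume the former. Then the window $x_4x_3x_2y_2$ is clean. Neither $x_2$ nor both of $x_3,x_4$ can have a neighbour on the remaining 5-cycle, so (W2) applies.

*Hence $X$ uses exactly one new edge.* The same argument applies to the pairing $y_2y_3,\ y_4y_1$, and gives $X'\in\mathcal X$ using exactly one of those new edges. After relabelling, $K=X-y_1y_2$ and $K'=X'-y_2y_3$ are connected subgraphs of $G_0$. They are simple and triangle-free. So each is either $P$ minus an edge, or $K_{2,3}$ with the two named vertices having degree 2.

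If $K$ is $P$ minus an edge, the degree bound shows that it is a component of $G_0$ not containing $y_3$. This contradicts the connectivity of $K'$. The same applies with $K$ and $K'$ exchanged, so both are copies of $K_{2,3}$.

In both copies, the vertices of degree 3 are the two neighbours $p,q$ of $y_2$ in $G_0$. Hence $K=K'$. Its other vertices are $y_1,y_2,y_3$, which are distinct by the degree bound. By (4.1), $K$ and the 4-cycle span $G$. Now $x_4x_1y_1py_3qy_2x_2x_3$ is a Hamiltonian cycle, and (W1) gives a contradiction.

**Step 4.** We have shown that $G$ has girth at least 5. At each vertex of degree 2, attach by a bridge a copy of $P$ with one edge subdivided, using the subdividing vertex. The result is a connected cubic graph of girth at least 5, different from $P$. By Theorem 3.1 it is good, and hence so is $G$. This contradiction proves Theorem 1. ∎

## 5. Sharpness

The value $7/2$ is known to be attained by the flower snark on 12 vertices [3]. For completeness we give infinitely many examples, without claiming that they are new.

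**Proposition 5.1.** *Every cubic graph containing $P$ minus a vertex has $\chi'_c\ge7/2$.*

*Proof.* The graph $P-v$ consists of a hexagon $h_0\dots h_5$ and paths $h_im_ih_{i+3}$ for $i=0,1,2$. Call the edges of these paths *spokes*. Adding the third edges at $m_0$ and $m_1$ gives a subgraph $J$ with at most 14 edges. Every fraction strictly between $10/3$ and $7/2$ has numerator at least 17. So it suffices to show that $J$ has no $(10,3)$-edge-colouring.

Suppose it has one, and multiply all colours by 3 modulo 10. Adjacent colours now differ by $\pm1$, $\pm2$ or $5$, and the colours at each vertex of degree 3 are consecutive. Let $s_i\in\{\pm1,\pm2\}$ be the change of colour along the hexagon at $h_i$. After negating if necessary, $\sum s_i\in\{0,10\}$.

If the sum is 0, lift the colours of $P-v$ to integers that are consecutive at each $h_i$. Opposite spokes differ by at most 8, hence by $1,2,5$ or $8$. Reducing modulo 3 gives a 3-edge-colouring of $P-v$, which is well known not to exist.

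If the sum is 10, then two of the $s_i$ equal 1 and four equal 2. The spoke colour at $h_i$ is the midpoint of the two hexagon colours when $s_i=2$, and is at distance $3/2$ from that midpoint when $s_i=1$. Opposite midpoints differ by $(s_i+s_{i+3})/2+s_{i+1}+s_{i+2}$. So unless $s_i=s_{i+3}=1$, the spokes at $m_i$ differ by a number between 3 and 7. That is impossible at $m_0$ and $m_1$, so four of the $s_i$ equal 1, a contradiction. ∎

Replacing a vertex of any simple 3-connected cubic graph by $P-v$ therefore gives a 3-connected cubic graph with $\chi'_c=7/2$.

## 6. Proof of Theorem 2

Stars realise the integers. So let $r=\Delta+\sigma$, where $\Delta\ge63$ is an integer and $\sigma=p/q\in(0,1)$. Put $\ell=\lceil1/\sigma\rceil$. Then
$$\ell\ge2,\qquad(\ell-1)\sigma<1\le\ell\sigma .$$

Write $d$ for distance on the colour circle. We identify a colour $c$ with the unit arc $[c,c+1)$, so adjacent edges must receive disjoint arcs.

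### 6.1 Clusters

For $1\le m\le\Delta-2$, an *$m$-cluster* has vertices $z_0,\dots,z_{2\ell}$ and the following edges:

- $m+1$ parallel edges $z_hz_{h+1}$ for each even $h<2\ell$;
- $\Delta-m-1$ parallel edges $z_hz_{h+1}$ for each odd $h<2\ell$;
- one edge $e=z_0z_{2\ell}$;
- $m$ *terminal* edges at $z_{2\ell}$, whose other ends lie outside the cluster.

The vertices $z_1,\dots,z_{2\ell}$ have degree $\Delta$. For $0\le j<\ell$, let $T_j$ be the set of edges between $z_{2j}$ and $z_{2j+1}$. Let $T_\ell$ consist of $e$ and the terminals.

**Lemma 6.1.**

*(a) Any assignment of the colours $\theta+1,\dots,\theta+m$ to the terminals, one each, extends to a circular $r$-edge-colouring of the cluster.*

*(b) If $0\le\tau\le\sigma$, then in every circular $(\Delta+\tau)$-edge-colouring any two terminals have colours at distance less than $m+1$.*

*Proof.* (a) We may take $\theta=0$. Give $T_j$ the colours $j/\ell+\{0,\dots,m\}$, with $e$ receiving $m+1$. This is proper at $z_0$. The arcs of $T_{j-1}\cup T_j$ cover a single arc of length $m+1+1/\ell$. Its complement has length at least $\Delta-m-1$, so it has room for the edges between $z_{2j-1}$ and $z_{2j}$.

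(b) Put $\rho=\Delta+\tau$. For $1\le h\le2\ell$, list all real numbers congruent modulo $\rho$ to a colour at $z_h$ as an increasing sequence $(x^h_t)_{t\in\mathbb Z}$. Consecutive terms differ by at least 1, and $x^h_{t+\Delta}=x^h_t+\rho$. Hence
$$n\le x^h_{t+n}-x^h_t\le n+\tau\qquad(0\le n\le\Delta).\tag{6.1}$$

Since $\tau<1$, the difference between two terms determines the difference between their indices. We can therefore number the sequences successively so that every term coming from an edge $z_hz_{h+1}$ has the same index in both sequences. Shift all indices so that $x_0^{2\ell}$ comes from $e$.

Successive bundles of parallel edges have complementary sets of indices modulo $\Delta$. So all the sets $T_j$ have the same index set $I\subset\mathbb Z_\Delta$, with $0\in I$ and $|I|=m+1$. Moreover,
$$x_t^{2j-1}=x_t^{2j}\quad(t\notin I),\qquad x_t^{2j}=x_t^{2j+1}\quad(t\in I).$$
If $I$ is a cyclic interval, then (b) follows from (6.1).

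Otherwise there are $0<t_1<t_2<t_3<\Delta$ with $t_1,t_3\notin I$ and $t_2\in I$. Put $c_0=x^1_0$ and $c_j=x_0^{2j}$ for $1\le j\le\ell$.

Start at $x_0^{2j-1}=c_{j-1}$ and increase the index to $\Delta$, passing to sequence $2j$ at index $t_1$. This gives $c_j+\rho\ge c_{j-1}+\Delta$. Using the two sequences in the opposite order gives the symmetric inequality, so
$$|c_j-c_{j-1}|\le\tau .$$
Now do the same with the four sequences $2j-1,2j,2j+1,2j+2$, passing from one to the next at $t_1,t_2,t_3$. Again both orders are possible, so
$$|c_{j+1}-c_{j-1}|\le\tau .$$
Therefore $|c_\ell-c_0|\le\lceil\ell/2\rceil\tau\le(\ell-1)\sigma<1$. But $c_0$ and $c_\ell$ represent the colours of two distinct edges at $z_0$, a contradiction. ∎

### 6.2 The construction

For $1\le i\le p$ and $1\le j\le q$, let $\lambda_{ij}$ be the length of $[i-1,i]\cap[(j-1)\sigma,j\sigma]$. Then
$$\sum_j\lambda_{ij}=1,\qquad\sum_i\lambda_{ij}=\sigma .$$
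Say that *strand $i$ uses gate $j$* if $\lambda_{ij}>0$. Each strand uses consecutive gates. Each gate is used either by one strand, or by two strands $i,i+1$. In the latter case it is the last gate of strand $i$ and the first gate of strand $i+1$.

Build a graph $G$ from three kinds of parts.

1. **Gates.** Gate $j$ has two vertices $s_j,t_j$. They are joined by $\Delta-1$ parallel edges if one strand uses the gate, and by $\Delta-2$ if two do.
2. **Strands.** For each $i$ take a 5-cluster $N_i$. Suppose strand $i$ uses gates $j,\dots,j'$. Its edges, in order, are a terminal of $N_i$ attached to $s_j$, the edges $t_js_{j+1},\dots,t_{j'-1}s_{j'}$, and a second terminal of $N_i$ attached to $t_{j'}$. Thus a strand enters each of its gates at the $s$-vertex and leaves at the $t$-vertex.
3. **Separators.** For each $i<p$ take a vertex $w_i$ and three 21-clusters. Attach 20 terminals of each of these clusters to $w_i$. Identify the remaining terminals of two of them with two unused terminals of $N_i$. Identify the remaining terminal of the third with an unused terminal of $N_{i+1}$.

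Terminals that are still unused end at new leaves. The graph $G$ has maximum degree $\Delta$.

### 6.3 The lower bound

Consider a circular $(\Delta+\tau)$-edge-colouring of $G$ with $0\le\tau\le\sigma$. We show that $\tau=\sigma$. First:

**(6.2)** Each terminal of $N_i$ has colour at distance at least 3 from that of each terminal of $N_{i+1}$.

Otherwise let $c$ be the midpoint of two such colours at distance less than 3. By Lemma 6.1(b), every edge at $w_i$ has colour at distance less than $3/2+6+22=59/2$ from $c$. But an open arc of length 59 cannot contain 60 points at pairwise distance at least 1. This proves (6.2).

Let $\delta_{ij}$ be the distance between the colours with which strand $i$ enters and leaves gate $j$. Put $\delta_{ij}=0$ if it does not use that gate. The first and last edges of a strand are adjacent, so
$$\sum_j\delta_{ij}\ge1.\tag{6.3}$$
We claim that for every gate $j$,
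$$\sum_i\delta_{ij}\le\tau.\tag{6.4}$$

Suppose one strand $i$ uses the gate. Its entering and leaving arcs avoid $\Delta-1$ disjoint unit arcs, so their union has measure at most $1+\tau<2$. They therefore overlap, and their union has measure $1+\delta_{ij}$. This gives (6.4).

Suppose strands $i$ and $i+1$ use the gate, entering with colours $a,b$ and leaving with colours $a',b'$, respectively. The union of these four arcs has measure at most $2+\tau<3$, so no three of them are pairwise disjoint.

The colours $a'$ and $b$ belong to terminals of $N_i$ and $N_{i+1}$, so $d(a',b)\ge3$ by (6.2). Thus the arc $b$ is disjoint from both $a$ and $a'$, which forces $a,a'$ to overlap. Similarly $a'$ is disjoint from both $b$ and $b'$, which forces $b,b'$ to overlap. It follows that $d(a,b')>1$, so $a\cup a'$ and $b\cup b'$ are disjoint. Comparing measures gives
$$(1+\delta_{ij})+(1+\delta_{i+1,j})\le2+\tau,$$
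which is (6.4).

Summing (6.3) and (6.4) gives $p\le q\tau$. Hence $\tau=\sigma$, and $\chi'_c(G)\ge r$.

### 6.4 The upper bound

We give a circular $r$-edge-colouring. Put $\theta_i=20i$. Give the first edge of strand $i$ colour $\theta_i$, and increase the colour by $\lambda_{ij}$ as the strand passes through gate $j$. Its last edge then has colour $\theta_i+1$.

At a gate used by one strand, the two strand arcs cover an arc of length $1+\sigma$. This leaves exactly enough room for the $\Delta-1$ parallel edges.

At a gate $j$ used by strands $i$ and $i+1$, the strand arcs cover
$$\theta_i+[1-\lambda_{ij},\,2)\qquad\text{and}\qquad\theta_i+[20,\,21+\lambda_{i+1,j}).$$
The two complementary arcs have lengths $18$ and $\Delta-20$, so the $\Delta-2$ parallel edges fit.

Give the remaining terminals of $N_i$ the colours $\theta_i+2,\theta_i+3,\theta_i+4$. Use the first two for the separator at $w_i$ and the last for the separator at $w_{i-1}$, where these exist.

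The three 21-clusters at $w_i$ now each have one coloured terminal, with colours $\theta_i+2$, $\theta_i+3$ and $\theta_i+24$. Give their other terminals the colours
$$\theta_i+\{-18,\dots,1\},\qquad\theta_i+\{4,\dots,23\},\qquad\theta_i+\{25,\dots,44\},$$
respectively. These 60 colours are proper at $w_i$ because $r\ge63$.

The terminals of every cluster now have consecutive colours, so Lemma 6.1(a) completes the colouring. Thus $\chi'_c(G)=r$, which proves Theorem 2. ∎
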